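\documentclass[12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Vect}{\operatorname{Vec}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\KK}{\mathbb K}
\newcommand{\GG}{\mathbb G}
\renewcommand{\AA}{\mathbb A}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Standard root subgroups on horospherical varieties]{A short proof of the classification of standard root subgroups on horospherical varieties}
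\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a connected reductive group with a Borel subgroup~$B$.
Avdeev and Zhgoon proved that the standard $B$-root subgroups on a horospherical $G$-variety $X$ correspond to the dominant Demazure roots of the fan of~$X$.
We give a short proof that handles all $X$ at once, without passing through the toric, affine, or simple case.
It also shows that the weight of any horizontal $B$-root subgroup on $X$ is a dominant Demazure root, which they established for fans with convex support.
In addition, we simplify the proof of their local description of $B$-root subgroups on spherical varieties.
\end{abstract}

\maketitle

\section*{Introduction}

Suppose an algebraic group $F$ acts on a variety $X$ over an algebraically closed field $\KK$ of characteristic zero.
By an \textit{$F$-root subgroup} on $X$ one means a subgroup $H \subset \Aut(X)$ that comes from a nontrivial action of the additive group $\GG_a$ and is normalized by~$F$.
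Conjugation by $F$ rescales the parameter of $H$ by a character, the \textit{weight} of~$H$.

For a toric variety with acting torus~$T$, the classification of $T$-root subgroups goes back to Demazure~\cite{Dem}.
Their weights $\mu$ are the Demazure roots of the fan.
Each root comes with a one-parameter subgroup $\rho_\mu$ of~$T$, and on the open orbit the root subgroup is given by
\[
(s,x) \mapsto \rho_\mu\bigl(1+sf_\mu(x)\bigr) * x, \tag{$\star$}
\]
where $f_\mu$ is a semiinvariant function of weight $\mu$ and $*$ denotes the torus action, with a suitable sign convention.

For a spherical variety of a connected reductive group~$G$, Arzhantsev and Avdeev~\cite{AA} suggested replacing $T$ by a Borel subgroup $B \subset G$, and they constructed the so-called standard $B$-root subgroups on affine horospherical varieties.
The theory was carried beyond the affine case by Avdeev and Zhgoon~\cite{AZ}.
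Their central result \cite[Prop.~5.10]{AZ} says that the standard $B$-root subgroups on any horospherical variety $X$ are in bijection with the dominant Demazure roots of its fan.
They also described all $B$-root subgroups on the open subset of a spherical variety provided by the local structure theorem \cite[Thm.~4.6]{AZ}.
The purpose of this paper is to give simpler proofs of both statements in full generality; see Theorems~\ref{thm_main} and~\ref{thm_local}.

The proof of the first statement in~\cite{AZ} starts from the toric and affine cases and an analysis of how a root subgroup moves the orbits.
It then reaches simple varieties through affine cones over projective embeddings and a finite generation theorem.
The general case requires enlarging the colored fan and applying an extension theorem of Luna and Vust for infinitesimal actions.
A more direct approach is known when $X$ is smooth, complete, and toroidal: Barban, Hwang, and Kwon~\cite{BHK} view $X$ as a toric bundle over a flag variety and determine which root subgroups of the fiber extend to~$X$.
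Also closely related is the classification of $\GG_a$-actions along the orbit closures of a torus, due to Liendo~\cite{Lie} for affine varieties and to Arzhantsev, Liendo, and Stasyuk~\cite{ALS} for varieties proper over affine ones.
The latter relies on divisorial fans and on the integrability criterion of~\cite{DL}.

Our proof uses none of these results.
It needs only the basic facts on spherical embeddings listed in \S\,\ref{sec_prelim} and two observations.
First, Demazure's formula~$(\star)$ makes sense on $X$ itself if $*$ is the action of the torus of $G$-equivariant automorphisms.
By the binomial formula, it is regular on every affine open set that is stable under this torus and meets the polar divisor of~$f_\mu$.
Second, if a $B$-root subgroup of weight $\mu$ is \textit{horizontal}, that is, does not preserve the open $B$-orbit, then it acts on the function $1/f_\mu$ by adding constants.
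This function splits off a factor~$\AA^1$ and thereby produces the affine open sets that the first observation calls for.

The second observation applies to all horizontal subgroups, standard or not.
Hence we also find the weights of all horizontal $B$-root subgroups, and the $G$-stable prime divisors that they move, on an arbitrary horospherical variety.
In \cite[Prop.~5.12, Cor.~5.13]{AZ} this was done under the assumption that the fan has convex support.

In the local description, the simplification concerns integrability.
The open subset in question is a product of a unipotent group and a toric variety.
We construct the two components of the flow separately, which removes the need to glue over toric charts.

In \S\,\ref{sec_prelim} we fix notation and state the known results that we use.
In \S\,\ref{sec_spher} we work with arbitrary spherical varieties and prove the second observation and the local description.
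In \S\,\ref{sec_hor} we prove the classification in the horospherical case; this section does not depend on the local description.

\section{Preliminaries}
\label{sec_prelim}

\subsection{Conventions}

Varieties are irreducible and separated.
Groups act on functions by $(gf)(x) = f(g^{-1}x)$.
We fix a connected reductive group~$G$, a Borel subgroup $B \subset G$, and a maximal torus $T \subset B$.
The unipotent radical of the opposite Borel subgroup is denoted by~$U^-$.
We write $\mathfrak X(T) = \mathfrak X(B)$ for the character group, in additive notation, and $\Lambda^+$ for the set of dominant weights.

\subsection{Flows and root subgroups}
\label{ssec_flows}

A $\GG_a$-action $(s,x) \mapsto \phi_s(x)$ on a variety $X$ is determined by its vector field, which is the derivation $\xi \colon a \mapsto \frac{d}{ds}\big|_{s=0}\, (a \circ \phi_s)$ of the structure sheaf.
We call $\phi$ the \textit{flow} of $\xi$ and say that $\xi$ is \textit{$\GG_a$-integrable}; the zero field is allowed.
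For $a \in \KK[X]$, the function $a \circ \phi_s$ is polynomial in~$s$.
Hence $\xi$ is locally nilpotent on $\KK[X]$, one has $a \circ \phi_s = \exp(s\xi)a$, and invertible regular functions are $\phi$-invariant.

If $B$ acts on~$X$, a nontrivial flow $\phi$ defines a $B$-root subgroup of weight $\mu$ exactly when
\begin{equation} \label{eqn_weight}
b\phi_s b^{-1} = \phi_{\mu(b)s} \quad \text{for all } b \in B, \ s \in \KK,
\end{equation}
or, equivalently, when $\xi$ is $B$-semiinvariant of weight~$\mu$.
If $X$ is a $G$-variety, then the space $\Vect(X)$ of vector fields is a rational $G$-module \cite[Thm.~C.3]{Tim}, and therefore $\mu \in \Lambda^+$.

\subsection{Demazure roots}

Let $M$ be a lattice, $N = \Hom(M,\ZZ)$, and $\mathfrak F$ a fan in $N_\QQ = N \otimes \QQ$.
Write $\mathfrak F^1$ for the set of primitive generators of its rays.

\begin{definition}
A \textit{Demazure root} of $\mathfrak F$ is an element $\mu \in M$ with the following two properties.
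\begin{enumerate}[label=\textup{(DR\arabic*)},ref=\textup{DR\arabic*}]
\item \label{DR1}
Exactly one element $\rho_\mu \in \mathfrak F^1$ pairs negatively with~$\mu$, and $\langle \rho_\mu, \mu \rangle = -1$.
\item \label{DR2}
One has $\mathcal K + \QQ_{\ge0}\rho_\mu \in \mathfrak F$ for each $\mathcal K \in \mathfrak F$ with $\langle \mathcal K, \mu \rangle = 0$.
\end{enumerate}
The set of Demazure roots is denoted by $\mathfrak R(\mathfrak F)$.
\end{definition}

\subsection{Spherical varieties}

Let $X$ be a \textit{spherical} $G$-variety, that is, a normal $G$-variety with an open $B$-orbit~$Bx_0$.
It has finitely many $G$-orbits, and $O = Gx_0$ is the open one.
Let $M$ be the lattice of characters of $B$ that are trivial on the stabilizer~$B_{x_0}$.
For $\lambda \in M$, the formula $f_\lambda(bx_0) = \lambda(b)^{-1}$ defines a $B$-semiinvariant function $f_\lambda \in \KK(X)$ of weight~$\lambda$.

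Let $\mathcal D^B \supset \mathcal D^G$ be the finite sets of $B$-stable and $G$-stable prime divisors in~$X$.
The elements of $\mathcal D^B \setminus \mathcal D^G$ are the \textit{colors}.
For $E \in \mathcal D^B$, define $\varkappa(E) \in N$ by $\langle \varkappa(E), \lambda \rangle = \ord_E f_\lambda$.
To a $G$-orbit $Y \subset X$ one attaches a cone and an open set:
\[
\mathcal C_Y = \sum_{E \in \mathcal D^B,\ E \supset Y} \QQ_{\ge0}\, \varkappa(E), \qquad
V_Y = X \setminus \bigcup_{E \in \mathcal D^B,\ E \not\supset Y} E.
\]
Since $V_Y$ meets~$Y$, its $G$-translates cover~$Y$.
We use two facts from the theory of Luna and Vust~\cite{LV}.

\begin{enumerate}[label=\textup{(S\arabic*)},ref=\textup{S\arabic*}]
\item \label{S1}
Each $V_Y$ is affine, and $V_O = Bx_0$ \cite[Thm.~2.1]{Kn91}.
\item \label{S2}
A $G$-invariant $\QQ$-valued valuation of $\KK(X)$ over $\KK$ is determined by its values on the functions~$f_\lambda$ \cite[Cor.~1.8]{Kn91}.
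\end{enumerate}

\subsection{Horospherical varieties}

A spherical variety $X$ is \textit{horospherical} if $x_0$ can be chosen to be $U^-$-fixed.
In that case we always make such a choice, and the following holds.

\begin{enumerate}[label=\textup{(H\arabic*)},ref=\textup{H\arabic*}]
\item \label{H1}
The normalizer of $G_{x_0}$ is the parabolic subgroup $TG_{x_0}$, and the torus $S = T/T_{x_0}$ has character lattice~$M$ \cite[\S\,2]{Pas}.
\item \label{H2}
For each color $E$, the element $\varkappa(E)$ is the restriction to $M$ of a simple coroot \cite[\S\,2]{Pas}.
\item \label{H3}
The cones $\mathcal C_Y$ are pairwise distinct and form a fan $\mathfrak F(X)$.
One has $Y' \subset \overline Y$ if and only if $\mathcal C_Y \subset \mathcal C_{Y'}$ \cite[Lemma~3.2, Thm.~3.3, Cor.~6.2]{Kn91}.
\end{enumerate}

Thus $\mathfrak F(X)$ is the colored fan of $X$ with the colors forgotten.
The \textit{canonical section} $Z$ is the set of points of $\overline{Tx_0}$ lying in no color.
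By~(\ref{H1}), the orbit $Tx_0$ is closed in~$O$, so
\begin{equation} \label{eqn_Z}
Z \cap Bx_0 = Tx_0 \simeq S.
\end{equation}

\begin{definition}[{\cite[Def.~5.5]{AZ}}]
A $B$-root subgroup $H$ on $X$ is \textit{standard} if $HZ = Z$.
\end{definition}

\section{\texorpdfstring{$B$}{B}-root subgroups in the spherical case}
\label{sec_spher}

\subsection{The action of a horizontal subgroup on semiinvariants}

The next lemma is essentially known; compare \cite[Prop.~2.6]{AA} and \cite[\S\,4.3]{AZ}, where parts (\ref{slice_a}) and (\ref{slice_c}) are deduced from the local structure theorem and the toric classification.
We read everything off one trajectory.
The idea of letting its stabilizer act on it by affine transformations also appears in \cite[Prop.~2.15]{AZ}.

\begin{lemma} \label{lemma_slice}
Let $H$ be a horizontal $B$-root subgroup of weight $\mu$ on a spherical $G$-variety~$X$.
Then $\mu \in M$ and the following holds.
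\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{slice_a}
The polar divisor of $f_\mu$ is a single prime divisor $D$ with multiplicity one.
\item \label{slice_b}
$D$ is the only element of $\mathcal D^B$ that is not $H$-stable.
\item \label{slice_c}
After rescaling the parameter, the flow $\phi$ of $H$ satisfies
\[
f_\lambda \circ \phi_s = f_\lambda\,(1+sf_\mu)^{\langle \varkappa(D), \lambda \rangle} \quad \text{for all } \lambda \in M.
\]
In particular, $f_{-\mu} \circ \phi_s = f_{-\mu} + s$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\gamma(s) = \phi_s(x_0)$ and $\Sigma = \lbrace s \in \KK \mid \gamma(s) \notin Bx_0 \rbrace$.
This set is finite, and it is nonempty because $BHx_0 = HBx_0 \ne Bx_0$.
If $r \notin \Sigma$ and $\gamma(r) = bx_0$, then (\ref{eqn_weight}) gives $b\gamma(s) = \gamma(r + \mu(b)s)$.
So the affine map $s \mapsto r + \mu(b)s$ permutes~$\Sigma$.
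There are infinitely many such maps, hence $\Sigma$ is one point.
Rescale the parameter so that $\Sigma = \lbrace -1 \rbrace$.
Then
\begin{equation} \label{eqn_gamma}
\gamma(r) = bx_0 \quad \text{implies} \quad \mu(b) = 1 + r.
\end{equation}
Taking $r = 0$ shows that $\mu \in M$.
For $h = f_{-\mu}$, formula~(\ref{eqn_gamma}) says that $h(\gamma(r)) = 1+r$ whenever $r \ne -1$.
Since $\phi_s(bx_0) = b\gamma(s/\mu(b))$, we obtain
\begin{equation} \label{eqn_slice}
h \circ \phi_s = h + s.
\end{equation}

Consider the $H$-stable open set $X' = HBx_0 = Bx_0 \cup B\gamma(-1)$.
By~(\ref{S1}), some divisor $D \in \mathcal D^B$ meets~$X'$, and necessarily $D = \overline{B\gamma(-1)}$.
It is not $H$-stable, as $x_0 \notin D$.
Every other $E \in \mathcal D^B$ is an irreducible component of $X \setminus X'$ and so is $H$-stable.
This proves~(\ref{slice_b}).

By~(\ref{eqn_slice}), the function $h$ is regular on $X'$ and vanishes on $B\gamma(-1)$.
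The vector field $\xi$ of $\phi$ preserves the local ring of $D$ and satisfies $\xi h = 1$, so $\ord_D h = 1$.
For $E \in \mathcal D^B \setminus \lbrace D \rbrace$, stability under $H$ gives $\ord_E h = \ord_E (h+1)$, which excludes $\ord_E h > 0$.
This proves~(\ref{slice_a}).

Finally, let $k = \langle \varkappa(D), \lambda \rangle$.
The function $f_\lambda h^{-k}$ is invertible on~$X'$, hence $H$-invariant.
Together with~(\ref{eqn_slice}), this proves~(\ref{slice_c}).
\end{proof}

\subsection{The local description}

Let $P \supset B$ be a parabolic subgroup with unipotent radical $P_u$ and Levi subgroup $L \supset T$.
In this subsection, $Z$ is any $L$-variety that is toric for $T$ and on which the derived subgroup of $L$ acts trivially.
Let $P$ act on $P_u \times Z$ by $lu(p,z) = (lupl^{-1}, lz)$ for $l \in L$ and $u \in P_u$.

This covers the setting of \cite[Thm.~4.6]{AZ}.
The open set considered there is obtained from a spherical variety by removing all colors, or all but one color of type~$(T)$, and it has the above form by the local structure theorem; see \cite[Thm.~2.3, Prop.~2.4]{Kn94} and \cite[Prop.~2]{AZ22}.

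Write $\KK[Z] = \bigoplus_{\lambda \in \Gamma_Z} \KK f_\lambda$, where $f_\lambda \ne 0$ is $L$-semiinvariant of weight~$\lambda$.
Identify $\mathfrak p_u = \Lie(P_u)$ with the space of left-invariant vector fields on~$P_u$.
Let $\Omega$ be the set of highest weights of the $L$-module $\mathfrak p_u$ with respect to $B \cap L$, and choose a root vector $\varepsilon_\alpha \in \mathfrak p_u$ for each $\alpha \in \Omega$.
Put $\Omega_\mu^0 = \lbrace \alpha \in \Omega \mid \mu - \alpha \in \Gamma_Z \rbrace$.
Vector fields on either factor are regarded as vector fields on $P_u \times Z$.

\begin{theorem} \label{thm_local}
Let $\mu \in \mathfrak X(T)$.
The $\GG_a$-integrable $B$-semiinvariant vector fields of weight $\mu$ on $P_u \times Z$ are precisely the fields
\begin{equation} \label{eqn_local}
\xi = \sum_{\alpha \in \Omega_\mu^0} c_\alpha f_{\mu-\alpha}\, \varepsilon_\alpha + \xi_Z,
\end{equation}
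where $c_\alpha \in \KK$ and $\xi_Z$ is a $\GG_a$-integrable $T$-semiinvariant vector field of weight $\mu$ on~$Z$, possibly zero.
\end{theorem}

\begin{proof}
The $P_u$-invariant vector fields on $P_u \times Z$ form the $L$-module
\[
(\KK[Z] \otimes \mathfrak p_u) \oplus \Vect(Z) = \Bigl( \bigoplus_{\lambda \in \Gamma_Z} f_\lambda\, \mathfrak p_u \Bigr) \oplus \Vect(Z).
\]
Taking highest weight vectors in each summand, we see that the $B$-semiinvariant fields of weight $\mu$ are those of the form~(\ref{eqn_local}) with $\xi_Z$ any $T$-semiinvariant field of weight~$\mu$.
It remains to show that $\xi$ is $\GG_a$-integrable if and only if $\xi_Z$ is.

If $\xi$ has a flow $\phi$, then $\phi$ commutes with~$P_u$.
So the second component of $\phi_s(p,z)$ does not depend on $p$ and is a flow of~$\xi_Z$.

Conversely, let $\xi_Z$ have a flow~$\psi$.
Put $A = \KK[P_u \times Z] = \KK[P_u] \otimes \KK[Z]$.
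As in the affine case \cite[Thm.~3]{AZ22}, the derivation $\xi$ is locally nilpotent on~$A$.
Indeed, the elements killed by a power of $\xi$ form a subalgebra $A'$ containing~$\KK[Z]$.
Every $T$-weight of $\KK[P_u]$ is minus a sum of $d \ge 0$ simple roots, and each $\varepsilon_\alpha$ lowers the degree~$d$.
So for $a \in \KK[P_u]$ of degree~$d$, the element $\xi a$ is a $\KK[Z]$-linear combination of elements of smaller degree.
By induction $\xi a \in A'$, hence $a \in A'$.
Thus $A' = A$.

Since $P_u$ is affine, the homomorphism $\exp(s\xi) \colon \KK[P_u] \to A[s]$ defines a morphism $\theta \colon \AA^1 \times P_u \times Z \to P_u$.
Put
\[
\phi_s(p,z) = \bigl(\theta(s,p,z), \psi_s(z)\bigr).
\]
Then $\phi_0$ is the identity, and $\phi_s^* = \exp(s\xi)$ on both tensor factors of~$A$, hence on~$A$.
It follows that $\phi_r \phi_s$ and $\phi_{r+s}$ have the same first component.
Their second components agree because $\psi$ is a flow.
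So $\phi$ is a $\GG_a$-action.
Its vector field agrees with $\xi$ on $\KK[P_u]$ and on $\KK(Z)$, and therefore equals~$\xi$.
\end{proof}

\section{\texorpdfstring{$B$}{B}-root subgroups in the horospherical case}
\label{sec_hor}

In this section, $X$ is an arbitrary horospherical $G$-variety.

\subsection{The torus of equivariant automorphisms}

By~(\ref{H1}), the formula $t * gx_0 = gt^{-1}x_0$ defines an action of $S$ on $O$ that commutes with~$G$.
It satisfies $S * x_0 = Tx_0$ and
\begin{equation} \label{eqn_S}
f_\lambda(t * x) = \lambda(t) f_\lambda(x) \quad \text{for all } \lambda \in M, \ t \in S.
\end{equation}
We view elements of $N$ as one-parameter subgroups of~$S$.
The following fact is well known, and we recall the argument.

\begin{lemma} \label{lemma_S}
The action of $S$ extends to $X$ and preserves every $G$-orbit and every $E \in \mathcal D^B$.
\end{lemma}

\begin{proof}
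The torus $S$ preserves $Bx_0$ and each valuation $\ord_E$.
For a color this holds because $E \cap O$ is an irreducible component of $O \setminus Bx_0$, and for $E \in \mathcal D^G$ it follows from (\ref{S2}) and~(\ref{eqn_S}).
By normality, $\KK[V_Y]$ is cut out in $\KK[Bx_0]$ by the inequalities $\ord_E \ge 0$ for $E \supset Y$, so it is an $S$-submodule.
Hence the action is regular on the affine sets $V_Y$ and on their $G$-translates, which cover~$X$.
Being connected, $S$ preserves each of the finitely many $G$-orbits.
\end{proof}

Given $D \in \mathcal D^G$, by a \textit{$D$-chart} we mean an $S$-stable affine open subset $V \subset X$ that meets~$D$.
We grade its algebra by the one-parameter subgroup $\rho = \varkappa(D)$:
\[
\KK[V]_k = \lbrace a \in \KK[V] \mid a(\rho(t) * x) = t^k a(x) \text{ for all } t \in \KK^\times, \ x \in V \rbrace.
\]

\begin{lemma} \label{lemma_charts}
Let $D \in \mathcal D^G$ and $\rho = \varkappa(D)$.
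\begin{enumerate}[label=\textup{(\alph*)},ref=\textup{\alph*}]
\item \label{charts_a}
The element $\rho$ is primitive in~$N$.
If $V$ is a $D$-chart and $0 \ne a \in \KK[V]_k$, then $\ord_D a = k$; in particular, $k \ge 0$.
\item \label{charts_b}
Let $Y$ be a $G$-orbit.
If $\overline Y \cap D \ne \varnothing$, then $Y$ is covered by $D$-charts.
Conversely, if $Y$ meets a $D$-chart, then $\overline Y \cap D \ne \varnothing$.
\end{enumerate}
\end{lemma}

\begin{proof}
(\ref{charts_a})
For $\sigma \in N$ and $0 \ne a \in \KK(X)$, let $v_\sigma(a)$ be the order of the function $(t,x) \mapsto a(\sigma(t) * x)$ along the divisor $\lbrace 0 \rbrace \times X$ in $\AA^1 \times X$.
Then $v_\sigma$ is a $G$-invariant $\ZZ$-valued valuation, and $v_\sigma(f_\lambda) = \langle \sigma, \lambda \rangle$ by~(\ref{eqn_S}).
If $\rho = m\sigma$ with $m \in \ZZ_{>0}$, then (\ref{S2}) gives $\ord_D = m v_\sigma$, which forces $m = 1$.
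So $\rho$ is primitive and $\ord_D = v_\rho$.

(\ref{charts_b})
If $\overline Y \cap D$ contains a $G$-orbit~$Y'$, then $V_{Y'}$ is a $D$-chart meeting~$Y$.
Its $G$-translates are $D$-charts and cover~$Y$.
Conversely, let $V$ be a $D$-chart and $y \in V \cap Y$.
By~(\ref{charts_a}), the grading of $\KK[V]$ is nonnegative and the homogeneous ideal of $D \cap V$ is $\bigoplus_{k>0} \KK[V]_k$.
So $\lim_{t \to 0} \rho(t) * y$ exists and lies in~$D$.
It also lies in~$\overline Y$.
\end{proof}

\subsection{Demazure roots in terms of divisors}

\begin{lemma} \label{lemma_roots}
Let $\mu \in M \cap \Lambda^+$.
Then $\mu \in \mathfrak R(\mathfrak F(X))$ if and only if
\begin{enumerate}[label=\textup{(R\arabic*)},ref=\textup{R\arabic*}]
\item \label{R1}
the polar divisor of $f_\mu$ is a single prime divisor $D$ with multiplicity one, and
\item \label{R2}
$\overline Y \cap D \ne \varnothing$ for every $G$-orbit $Y \not\subset \Supp \Div f_\mu$.
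\end{enumerate}
Moreover, \textup{(\ref{R1})} alone implies that $D \in \mathcal D^G$ and that \textup{(\ref{DR1})} holds with $\rho_\mu = \varkappa(D)$.
\end{lemma}

\begin{proof}
By~(\ref{H2}), all poles of $f_\mu$ are $G$-stable.
Every ray of $\mathfrak F(X)$ is spanned by some~$\varkappa(E)$.
Every $E \in \mathcal D^G$ is the closure of an orbit whose cone is the ray with primitive generator~$\varkappa(E)$.
So, by~(\ref{H3}), $\varkappa$ maps the poles of $f_\mu$ bijectively onto the elements of $\mathfrak F(X)^1$ pairing negatively with~$\mu$.
This proves that (\ref{R1}) is equivalent to~(\ref{DR1}), as well as the last assertion.

Assume these conditions hold and put $\rho = \rho_\mu$.
An orbit $Y$ is not contained in $\Supp \Div f_\mu$ if and only if $\langle \mathcal C_Y, \mu \rangle = 0$; fix such a~$Y$.
By~(\ref{H3}), $\overline Y$ meets $D$ if and only if some cone $\mathcal C \in \mathfrak F(X)$ contains both $\mathcal C_Y$ and~$\rho$.
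It remains to check that $\mathcal C_Y + \QQ_{\ge0}\rho$ is then a face of~$\mathcal C$, which we do as in \cite[Lemma~2.2]{AZ}.
Choose $\lambda \in M$ nonnegative on $\mathcal C$ with $\mathcal C \cap \lambda^\perp = \mathcal C_Y$.
Then $\lambda + \langle \rho, \lambda \rangle \mu$ vanishes on $\mathcal C_Y$ and on~$\rho$, and is positive on all the remaining rays of~$\mathcal C$.
\end{proof}

\subsection{The classification}

\begin{theorem} \label{thm_main}
Let $X$ be a horospherical $G$-variety and $\mu \in \mathfrak X(T)$.
The following are equivalent.
\begin{enumerate}[label=\textup{(\arabic*)},ref=\textup{\arabic*}]
\item \label{main_1}
$\mu$ is the weight of a standard $B$-root subgroup on~$X$.
\item \label{main_2}
$\mu$ is the weight of a horizontal $B$-root subgroup on~$X$.
\item \label{main_3}
$\mu \in \mathfrak R(\mathfrak F(X)) \cap \Lambda^+$.
\end{enumerate}
In this case, the standard $B$-root subgroup of weight $\mu$ is unique and is given on a dense open subset of $\AA^1 \times X$ by
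\begin{equation} \label{eqn_flow}
\phi_s(x) = \rho_\mu\bigl(1 + sf_\mu(x)\bigr) * x.
\end{equation}
\end{theorem}

\begin{proof}
(\ref{main_1})$\Rightarrow$(\ref{main_2})
If a standard subgroup preserved $Bx_0$, then by~(\ref{eqn_Z}) it would preserve the torus~$Tx_0$.
Every morphism from $\AA^1$ to a torus is constant, so the subgroup would fix~$x_0$.
By~(\ref{eqn_weight}) it would then fix $Bx_0$ pointwise, which is impossible.

(\ref{main_2})$\Rightarrow$(\ref{main_3})
Let $H$ be horizontal of weight~$\mu$, with $D$ and $\phi$ as in Lemma~\ref{lemma_slice}.
By that lemma and \S\,\ref{ssec_flows}, we have $\mu \in M \cap \Lambda^+$ and (\ref{R1}) holds.
By Lemma~\ref{lemma_roots}, $D$ is $G$-stable and it suffices to verify~(\ref{R2}).
Take a $G$-orbit $Y \not\subset \Supp \Div f_\mu$ and put
\[
V = X \setminus \bigcup_{E \in \mathcal D^B \setminus \lbrace D \rbrace,\ E \not\supset Y} E.
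\]
This open set is stable under $S$ and~$H$, meets $D$ and~$Y$, and satisfies $V \setminus D = V_Y$.
All poles of $h = 1/f_\mu$ have been removed, so $h$ is regular on~$V$.
As $h$ vanishes on $D \cap V$, the fiber $V_1 = \lbrace x \in V \mid h(x) = 1 \rbrace$ is a closed subset of $V_Y$ and is therefore affine.
Since $h \circ \phi_s = h + s$, the morphism
\[
\AA^1 \times V_1 \to V, \quad (s,x) \mapsto \phi_s(x),
\]
has the inverse $x \mapsto \bigl(h(x) - 1, \phi_{1-h(x)}(x)\bigr)$.
Thus $V$ is affine, so it is a $D$-chart meeting~$Y$.
Lemma~\ref{lemma_charts}(\ref{charts_b}) gives $\overline Y \cap D \ne \varnothing$.

(\ref{main_3})$\Rightarrow$(\ref{main_1})
Let $D$ be as in Lemma~\ref{lemma_roots}, and put $f = f_\mu$ and $\rho = \rho_\mu = \varkappa(D)$.
Formula~(\ref{eqn_flow}) defines a rational map $\phi \colon \AA^1 \times X \dashrightarrow X$, which is regular on the open set
\[
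W = \lbrace (s,x) \mid x \notin D, \ 1 + sf(x) \ne 0 \rbrace.
\]
It is also regular on $\AA^1 \times V$ for every $D$-chart~$V$.
Indeed, if $0 \ne a \in \KK[V]_k$, then $k = \ord_D a \ge 0$ by Lemma~\ref{lemma_charts}(\ref{charts_a}), and
\[
\phi^* a = a\,(1+sf)^k = \sum_{j=0}^k \binom{k}{j} s^j\, a f^j.
\]
By (\ref{R1}) and normality, all the functions $af^j$ in this sum are regular on~$V$.

These open sets cover $\AA^1 \times X$.
Indeed, if $x \notin D$ and $f(x) = 0$, then $\AA^1 \times \lbrace x \rbrace \subset W$.
Otherwise either $x \in D$ or $x \notin \Supp \Div f$.
In both cases $\overline{Gx}$ meets $D$ (in the second by~(\ref{R2})), so $x$ lies in a $D$-chart by Lemma~\ref{lemma_charts}(\ref{charts_b}).
Hence $\phi$ is a morphism.

The remaining identities may be checked at general points.
By~(\ref{eqn_S}) we have $f \circ \phi_s = f/(1+sf)$.
So $\phi$ is nontrivial and
\[
\phi_r(\phi_s(x)) = \rho\Bigl( \Bigl(1 + \frac{rf(x)}{1+sf(x)}\Bigr) \bigl(1+sf(x)\bigr) \Bigr) * x = \phi_{r+s}(x).
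\]
As $\phi_0$ is the identity, $\phi$ is a $\GG_a$-action.
It satisfies~(\ref{eqn_weight}) because $S$ commutes with $B$ and $f(b^{-1}x) = \mu(b)f(x)$.
Finally, let $C$ be either $\overline{Tx_0}$ or a color.
Then $C$ is irreducible, closed, $S$-stable, and not contained in~$D$.
Formula~(\ref{eqn_flow}) thus applies on a dense subset of $\AA^1 \times C$ and shows that $\phi$ preserves~$C$.
Consequently $\phi$ preserves~$Z$.

\textit{Uniqueness.}
Let $H$ be any standard subgroup of weight~$\mu$.
We have seen that it is horizontal; normalize its flow $\phi$ as in Lemma~\ref{lemma_slice}(\ref{slice_c}).
For general~$s$, the point $\phi_s(x_0)$ lies in $Z \cap Bx_0 = S * x_0$, and each $f_\lambda$ takes the value $(1+s)^{\langle \rho_\mu, \lambda \rangle}$ at it.
By~(\ref{eqn_S}), this means that $\phi_s(x_0) = \rho_\mu(1+s) * x_0$.
Now (\ref{eqn_weight}) determines $\phi$ on $\AA^1 \times Bx_0$, and hence everywhere.
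\end{proof}

\subsection{Consequences}

\begin{corollary}
Let $X$ be any horospherical $G$-variety.
A divisor $D \in \mathcal D^G$ is moved by some $B$-root subgroup if and only if $\varkappa(D) = \rho_\mu$ for some $\mu \in \mathfrak R(\mathfrak F(X)) \cap \Lambda^+$.
\end{corollary}

\begin{proof}
A $B$-root subgroup preserving $Bx_0$ preserves all irreducible components of $X \setminus Bx_0$.
By Lemmas~\ref{lemma_slice} and~\ref{lemma_roots}, a horizontal subgroup of weight $\mu$ moves $D$ if and only if $\varkappa(D) = \rho_\mu$.
Now apply Theorem~\ref{thm_main}.
\end{proof}

For $G = T$ we have $Z = X$, so all root subgroups are standard, and all weights are dominant.
Thus the toric classification, which was not used above, is a special case of Theorem~\ref{thm_main}.

\begin{corollary}[{\cite{Dem}, \cite[Thm.~2.19]{AZ}}]
On any toric variety, taking the weight identifies the set of $T$-root subgroups with the set of Demazure roots of the fan.
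\end{corollary}

In particular, the vector fields in Theorem~\ref{thm_local} form a vector space of dimension $|\Omega_\mu^0| + 1$ if $\mu$ is a Demazure root of the fan of~$Z$, and of dimension $|\Omega_\mu^0|$ otherwise, as stated in \cite[Cor.~4.7]{AZ}.

\end{document}
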